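\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[left=2.5cm,top=3cm,bottom=3cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\SC}{\mathrm{SC}}

\title{Continuous Byzantine Vector Consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Byzantine vector consensus, agents on a directed network must agree on a point of $\R^d$ in the convex hull of the honest agents' inputs, although up to $f$ agents may lie. Vaidya gave a necessary condition and a sufficient condition on the network for iterative algorithms and asked for a tight one. We give the tight condition for continuous update rules, in every dimension. It is a cut condition with threshold $2^{d-1}f+1$, and whenever it holds a Lipschitz rule reaches agreement at a geometric rate. On a complete network, continuity raises the required number of agents from $(d+2)f+1$ to $(2^d+1)f+1$. The source of this exponential cost is geometric: a point of Tukey depth $f+1$ can be chosen continuously from $m$ points if and only if $m>2^df$. For unrestricted rules, we show that Vaidya's necessary condition is not sufficient and that the threshold $df+1$ in his sufficient condition cannot be lowered.
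\end{abstract}

\section{Introduction}

Agents who must coordinate often cannot trust everything that they hear.\footnote{The problem goes back to \citet{lamport}. Its approximate, real-valued form is due to \citet{dolev}.} Robots choose a meeting point from positions reported by other robots. Sensors reconcile their estimates of a target. Forecasters pool probability vectors. In each case a few participants may be broken or malicious, and the others would like to agree on an outcome that is a convex combination of honest opinions. The standard approach is iterative. In every period, agent $i$ replaces her state by
\begin{equation*}
x_i[t+1]=T_i\big(x_i[t],(y_j)_{j\in N_i}\big),
\end{equation*}
where $x_i[t]\in\R^d$, the set $N_i$ consists of the agents that she hears, and $y_j$ is the report of agent $j$. Up to $f$ agents send arbitrary reports. The question is which networks allow the honest agents to succeed.

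For $d=1$ the answer is known \citep{vtl}. For $d\geq 2$, \citet{vaidya} proves one necessary and one sufficient condition, notes that they do not match, and poses the problem of finding a tight condition. His sufficient condition says that, given any two disjoint groups of honest agents, some member of one of them hears at least $df+1$ honest agents outside her own group.

In this paper we solve the problem for continuous update rules. Continuity is a weak requirement. It is automatic for any rule that can be evaluated to arbitrary accuracy from sufficiently accurate readings of its arguments \citep{weihrauch}, and the usual scalar rules, such as trimmed means, satisfy it. In higher dimensions, however, it has a cost.

A small example shows why. Four scouts report the position of a target in the plane, and at most one of them lies. An estimate is safe if it lies in the convex hull of every three reports. Radon's theorem says that a safe estimate always exists. Suppose that the reports are
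\[
(0,\varepsilon),\quad (1,-\varepsilon),\quad (2,0),\quad (3,0)
\]
for some $\varepsilon>0$. The only safe estimate is $(2,0)$. If the reports are instead $(0,0)$, $(1,0)$, $(2,\varepsilon)$ and $(3,-\varepsilon)$, the only safe estimate is $(1,0)$. The two profiles have the same limit as $\varepsilon\to0$, so no safe estimate depends continuously on four reports. In effect, a continuous rule that survives one liar in the plane must survive two liars on a line. The same doubling takes place in every dimension.

Our first result shows that this doubling is the only obstruction. A safe estimate can be chosen continuously from $m$ reports in $\R^d$ if and only if $m\geq 2^df+1$. Without continuity, $(d+1)f+1$ reports are enough.

Our main result turns this into a characterization of networks. A continuous iterative algorithm exists if and only if Vaidya's sufficient condition holds with $df+1$ replaced by $2^{d-1}f+1$. In that case there is an algorithm which is Lipschitz, treats all senders alike and converges geometrically. In the plane, Vaidya's sufficient condition is therefore tight for continuous rules. From dimension three on, there are networks on which his algorithm works and no continuous algorithm does.

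We also determine the best threshold for unrestricted rules. For every $d\geq2$ there is a network which satisfies Vaidya's necessary condition, satisfies his sufficient condition with $df$ in place of $df+1$, and admits no iterative algorithm at all. We do not characterize the networks that admit a discontinuous algorithm, and that part of his problem remains open. Our results do show that neither of his two conditions, nor any change of threshold in the second, is the answer.

Section \ref{sec:model} sets up the model. Section \ref{sec:results} contains the two characterizations. Section \ref{sec:ext} treats discontinuous rules and protocols with memory, and Section \ref{sec:lit} discusses earlier work. All proofs are in the appendices.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Preliminaries and Notation}

Fix a dimension $d\geq1$ and a bound $f\geq1$ on the number of faulty agents. We write $|\cdot|$ for the Euclidean norm and for cardinality, $e_1,\dots,e_d$ for the standard basis, and $\conv$ for the convex hull, with $\conv\varnothing=\varnothing$. The distance between two profiles $p=(p_1,\dots,p_m)$ and $p'$ of points is $\max_j|p_j-p'_j|$. Lipschitz constants refer to this distance.

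\begin{definition}
A map $\varphi:(\R^k)^m\to\R^k$ is a \textbf{safe aggregator} if, for every profile $p$ and every $F\subseteq\{1,\dots,m\}$ with $|F|\leq f$,
\[
\varphi(p)\in\conv\{p_j: j\notin F\}.
\]
It is \textbf{symmetric} if permuting the points does not change its value.
\end{definition}

By the separating hyperplane theorem, $\varphi$ is safe exactly when every closed half-space containing $\varphi(p)$ contains at least $f+1$ of the points, counted with multiplicity. That is, $\varphi(p)$ has Tukey depth at least $f+1$. The centerpoint theorem \citep{rado} gives a safe aggregator whenever $m\geq(k+1)f+1$.

\subsection{The Model}

We use the synchronous model of \citet{vaidya}. The network is a simple directed graph $G$ on a set $V$ of $n\geq2$ agents, and $N_i$ is the set of in-neighbors of agent $i$. An \emph{iterative algorithm} assigns to each agent an update rule
\[
T_i:\R^d\times(\R^d)^{N_i}\to\R^d.
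\]
In an \emph{execution}, an unknown set of at most $f$ agents is faulty and the others are honest. Each honest agent starts from an input $x_i[0]\in\R^d$. In each period she sends her state to her out-neighbors and applies $T_i$ to her state and the reports that she receives. A faulty agent may send any points, including different points to different agents.

\begin{definition}
An iterative algorithm \textbf{solves consensus} on $G$ if the following hold in every execution.
\begin{enumerate}
\item (Validity) Every honest state lies in the convex hull of the honest inputs.
\item (Agreement) The diameter of the set of honest states tends to zero.
\end{enumerate}
The algorithm is \textbf{continuous} if every $T_i$ is continuous. It is \textbf{anonymous} if every $T_i$ depends on the reports only through their multiset.
\end{definition}

Our impossibility results allow the rules to depend on the network and on the identity of each sender. The rules that we construct are anonymous.\footnote{\citet{vaidya} requires anonymity, takes inputs from a known cube, and asks for agreement within a given $\epsilon$ after finitely many periods. Our results cover this formulation. Our algorithm has a uniform rate of convergence. Our impossibility proofs exhibit two honest agents who never move, and they can be carried out inside any open cube.}

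Both known conditions concern partitions of the agents. We state the first with a variable threshold.

\begin{definition}
The network satisfies $\SC(g)$ if, for every partition of $V$ into sets $F,L,C,R$ with $|F|\leq f$ and $L,R$ nonempty, at least one of the following holds.
\begin{enumerate}
\item Some agent in $L$ has at least $g+1$ in-neighbors in $C\cup R$.
\item Some agent in $R$ has at least $g+1$ in-neighbors in $C\cup L$.
\end{enumerate}
\end{definition}

\begin{definition}
The network satisfies $\mathrm{NC}$ if, for every partition of $V$ into sets $V_0,\dots,V_p,C,F$ with $1\leq p\leq d$, $|F|\leq f$ and $V_0,\dots,V_p$ nonempty, there are $i\neq j$ such that some agent in $V_j$ has at least $f+1$ in-neighbors in $V_i\cup C$.
\end{definition}

\citet{vaidya} shows that $\mathrm{NC}$ is necessary and $\SC(df)$ is sufficient for some iterative algorithm to solve consensus. For $d=1$ the two coincide.

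\section{Results}\label{sec:results}

We first study a single aggregation of $m$ reports. We then use the answer, in dimension $d-1$, to characterize networks.

\subsection{Continuous Aggregation}

Suppose that a continuous safe aggregator receives a profile lying in a hyperplane. Pick any $2f$ of the points, and move $f$ of them slightly above the hyperplane and the other $f$ slightly below it. The aggregate cannot lie above the hyperplane, since the first group may be faulty. It cannot lie below, since the second group may be. It must then lie in the convex hull of the points that did not move. By continuity, the same is true of the original profile. Thus the aggregator tolerates $2f$ faults on hyperplanes, $4f$ faults on flats of codimension two, and so on. This gives the necessity half of our first theorem.

\begin{theorem}\label{thm:agg}
For $k\geq0$ and $m\geq1$, the following are equivalent.
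\begin{enumerate}
\item There is a continuous safe aggregator $(\R^k)^m\to\R^k$.
\item There is a symmetric safe aggregator $(\R^k)^m\to\R^k$ with Lipschitz constant at most $\gamma_k$, where $\gamma_k$ depends only on $k$.
\item $m\geq 2^kf+1$.
\end{enumerate}
\end{theorem}

For sufficiency, note that when $m>2^kf$, any $2^k$ candidate sets of faulty agents leave some report unsuspected. This is exactly what is needed to apply the finiteness principle of \citet{fs} for Lipschitz selections. Appendix \ref{app:direct} gives a separate, elementary construction of a continuous safe aggregator, so the equivalence of (1) and (3) does not depend on that theorem.

\begin{corollary}\label{cor:depth}
The largest Tukey depth that a continuous map $(\R^d)^m\to\R^d$ can guarantee is $\lceil m/2^d\rceil$.
\end{corollary}

Without continuity, the corresponding number is $\lceil m/(d+1)\rceil$.

\subsection{Continuous Consensus}

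An agent in a network has one advantage over an outside aggregator: she knows that her own state is honest. This saves exactly one factor of two.

\begin{theorem}\label{thm:main}
For a network $G$, the following are equivalent.
\begin{enumerate}
\item Some continuous iterative algorithm solves consensus on $G$.
\item Some anonymous iterative algorithm solves consensus on $G$ and has the following properties. Its rules are Lipschitz with a constant depending only on $d$. There are $K<\infty$ and $\lambda<1$ such that, in every execution, the diameter of the honest states at time $t$ is at most $K\lambda^t$ times the diameter of the honest inputs.
\item $G$ satisfies $\SC(2^{d-1}f)$.
\end{enumerate}
\end{theorem}

To see why (3) is necessary, place all inputs on a line. Applying the doubling argument $d-1$ times shows that a continuous rule must then behave as though $2^{d-1}f$ reports could be false. An agent who hears no more than this many dissenting neighbors cannot move.

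\begin{corollary}\label{cor:complete}
A continuous iterative algorithm solves consensus on the complete network if and only if $n\geq(2^d+1)f+1$.
\end{corollary}

\begin{example}
With unrestricted rules, the complete network needs $(d+2)f+1$ agents \citep{vg}. Let $f=1$. In the plane, five agents suffice, while a continuous algorithm needs six. In three dimensions the numbers are $6$ and $10$. In ten dimensions they are $13$ and $1026$.
\end{example}

\subsubsection*{The Update Rule}

We now describe the rule that proves sufficiency. Put $g=2^{d-1}f$. Theorem \ref{thm:agg} provides a symmetric Lipschitz safe aggregator $\varphi$ for $g+1$ points in $\R^{d-1}$.

Consider an agent $i$ with state $x$ and reports $(y_j)_{j\in N_i}$. Fix a direction $u\in\{\pm e_1,\dots,\pm e_d\}$ and a set $S\subseteq N_i$ of $g+1$ neighbors. For $j\in S$, let $w_j=y_j-x$, and let
\[
s=\min_{j\in S}u\cdot w_j,\qquad \rho=\max_{j\in S}|w_j|.
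\]
If $s\leq0$, put $h=0$ and $q_j=0$ for all $j\in S$. If $s>0$, put
\begin{equation}\label{eq:q}
h=\frac{s^2}{\rho},\qquad q_j=\frac{h}{u\cdot w_j}\,w_j.
\end{equation}
In both cases $u\cdot q_j=h$ for all $j\in S$. In words, when all members of $S$ lie on the same side of the agent, she draws their reports toward herself until they lie in a common hyperplane. There she can aggregate in dimension $d-1$. Identify $u^\perp$ with $\R^{d-1}$ by deleting the coordinate of $u$, and set
\begin{equation}\label{eq:z}
z_{u,S}=hu+\varphi\big((q_j-hu)_{j\in S}\big).
\end{equation}
The rule averages these moves:
\begin{equation}\label{eq:rule}
T_i(x,y)=x+\frac{1}{2M_i}\sum_{u,S}z_{u,S},\qquad M_i=2d\binom{|N_i|}{g+1}.
\end{equation}
The factor $s/\rho$ in $h=s\cdot(s/\rho)$ fades a move out as a report approaches the hyperplane through $x$. This is what keeps the rule Lipschitz.

\section{Extensions}\label{sec:ext}

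\subsection{Discontinuous Rules}

Theorem \ref{thm:main} identifies the exact threshold for continuous rules. The next result does the same for unrestricted rules, in the sense of finding the least $g$ for which $\SC(g)$ is sufficient.

\begin{theorem}\label{thm:disc}
For every $d\geq2$ and $f\geq1$, there is a network which satisfies $\mathrm{NC}$ and $\SC(df-1)$ and on which no iterative algorithm, continuous or not, solves consensus.
\end{theorem}

The network consists of $2d$ large cliques. Each agent hears at most $f$ members of at most $d$ other cliques. If the cliques start in general position, nobody can move, even in an execution without faults.

\begin{corollary}\label{cor:threshold}
Let $d\geq2$. Condition $\SC(g)$ is sufficient for the existence of an iterative algorithm if and only if $g\geq df$. There is no $g$ for which it is both necessary and sufficient.
\end{corollary}

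\subsection{Protocols with Memory}

The exponential cost of continuity does not come from the lack of memory in iterative algorithms. Consider the complete network and a protocol with a fixed finite number of rounds, in which messages are real vectors. Call the protocol \emph{continuous} if each message and each final decision is a continuous function of the agent's input and of all messages that she has received. The protocol \emph{solves exact consensus} if all honest agents decide on the same point and that point lies in the convex hull of the honest inputs.

\begin{proposition}\label{prop:exact}
Let $d\geq2$ and $n>f$. A continuous protocol solves exact consensus on the complete network if and only if $n\geq2^df+1$.
\end{proposition}

Without continuity the bound is $(d+1)f+1$ \citep{vg}.

\section{Related Literature}\label{sec:lit}

We have characterized the networks on which continuous iterative rules achieve Byzantine vector consensus, and found that the required redundancy grows exponentially with the dimension. Two questions remain. One is the exact class of networks that admit discontinuous rules. The other is computation, since our rule sums over subsets of neighbors and we make no claim about its running time.

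The first relevant literature is on Byzantine agreement with convex validity. \citet{mh} and \citet{vg} introduce the vector problem, solve it on complete networks, and identify the intersection of the hulls $\conv\{p_j:j\notin F\}$ as the set of safe choices. The closest paper to ours is \citet{vaidya}, from which we take the model and the two conditions. Averaging one safe point for each subset of neighbors is also his device. He uses Tverberg points of $(d+1)f+1$ reports, which by Theorem \ref{thm:agg} cannot be chosen continuously when $d\geq2$. Our convergence proof adapts the shrinking-set argument used for scalar states by \citet{vtl} and \citet{leblanc}.

A second literature, in control theory, gives sufficient conditions for particular multidimensional rules. \citet{yan} use safe kernels, \citet{abbas} use centerpoints, and \citet{park} use approximate Tverberg points. In the last paper a factor $2^d$ appears as the price of a fast approximation algorithm. Our results show that the same factor is forced on every continuous rule, however it is computed. Recent work on robust learning considers weaker notions of validity \citep{cambus} and observes that a particular aggregation rule, multi-Krum, is discontinuous \citep{gillespie}.

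Finally, our analysis draws on convex geometry. The Lipschitz part of Theorem \ref{thm:agg} is a short application of \citet{fs}. The constant $2^k$ in their theorem is known to be optimal for general set-valued maps \citep{shvartsman}. Our lower bound shows that it is already forced by the hulls of a single moving point configuration, and by continuity alone. Losing a factor of two in depth for each dimension is familiar from \citet{yao} and from the lifting argument described by \citet{mw}. The construction in Appendix \ref{app:direct} combines this idea with averaging over directions, as in the Steiner point and the projection median of \citet{dk}.

\begin{thebibliography}{99}

\bibitem[Abbas et al.(2022)]{abbas} Abbas, W., M. Shabbir, J. Li, and X. Koutsoukos (2022): ``Resilient distributed vector consensus using centerpoint,'' \emph{Automatica}, 136. arXiv:2003.05497.

\bibitem[Cambus et al.(2026)]{cambus} Cambus, M., D. Melnyk, T. Milentijevi\'c, and S. Schmid (2026): ``Practical validity conditions for Byzantine-tolerant federated learning,'' arXiv:2605.15887.

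\bibitem[Dolev et al.(1986)]{dolev} Dolev, D., N. Lynch, S. Pinter, E. Stark, and W. Weihl (1986): ``Reaching approximate agreement in the presence of faults,'' \emph{Journal of the ACM}, 33, 499--516.

\bibitem[Durocher and Kirkpatrick(2009)]{dk} Durocher, S. and D. Kirkpatrick (2009): ``The projection median of a set of points,'' \emph{Computational Geometry}, 42, 364--375.

\bibitem[Fefferman and Shvartsman(2018)]{fs} Fefferman, C. and P. Shvartsman (2018): ``Sharp finiteness principles for Lipschitz selections,'' \emph{Geometric and Functional Analysis}, 28, 1641--1705. arXiv:1801.00325.

\bibitem[Gillespie(2026)]{gillespie} Gillespie, R. (2026): ``Byzantine accountability without consensus: Strong eventual consistency for non-associative, stochastic, robust aggregation,'' arXiv:2607.10305.

\bibitem[Lamport et al.(1982)]{lamport} Lamport, L., R. Shostak, and M. Pease (1982): ``The Byzantine generals problem,'' \emph{ACM Transactions on Programming Languages and Systems}, 4, 382--401.

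\bibitem[LeBlanc et al.(2013)]{leblanc} LeBlanc, H., H. Zhang, X. Koutsoukos, and S. Sundaram (2013): ``Resilient asymptotic consensus in robust networks,'' \emph{IEEE Journal on Selected Areas in Communications}, 31, 766--781.

\bibitem[Mendes and Herlihy(2013)]{mh} Mendes, H. and M. Herlihy (2013): ``Multidimensional approximate agreement in Byzantine asynchronous systems,'' in \emph{Proceedings of STOC}.

\bibitem[Mulzer and Werner(2013)]{mw} Mulzer, W. and D. Werner (2013): ``Approximating Tverberg points in linear time for any fixed dimension,'' \emph{Discrete \& Computational Geometry}, 50, 520--535.

\bibitem[Park and Hutchinson(2017)]{park} Park, H. and S. Hutchinson (2017): ``Fault-tolerant rendezvous of multirobot systems,'' \emph{IEEE Transactions on Robotics}, 33, 565--582.

\bibitem[Rado(1946)]{rado} Rado, R. (1946): ``A theorem on general measure,'' \emph{Journal of the London Mathematical Society}, 21, 291--300.

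\bibitem[Shvartsman(2002)]{shvartsman} Shvartsman, P. (2002): ``Lipschitz selections of set-valued mappings and Helly's theorem,'' \emph{Journal of Geometric Analysis}, 12, 289--324.

\bibitem[Vaidya(2014)]{vaidya} Vaidya, N. (2014): ``Iterative Byzantine vector consensus in incomplete graphs,'' in \emph{Proceedings of ICDCN}. arXiv:1307.2483.

\bibitem[Vaidya and Garg(2013)]{vg} Vaidya, N. and V. Garg (2013): ``Byzantine vector consensus in complete graphs,'' in \emph{Proceedings of PODC}.

\bibitem[Vaidya et al.(2012)]{vtl} Vaidya, N., L. Tseng, and G. Liang (2012): ``Iterative approximate Byzantine consensus in arbitrary directed graphs,'' in \emph{Proceedings of PODC}.

\bibitem[Weihrauch(2000)]{weihrauch} Weihrauch, K. (2000): \emph{Computable Analysis}, Springer.

\bibitem[Yan et al.(2022)]{yan} Yan, J., X. Li, Y. Mo, and C. Wen (2022): ``Resilient multi-dimensional consensus in adversarial environment,'' \emph{Automatica}, 145. arXiv:2001.00937.

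\bibitem[Yao and Yao(1985)]{yao} Yao, A. and F. Yao (1985): ``A general approach to $d$-dimensional geometric queries,'' in \emph{Proceedings of STOC}.

\end{thebibliography}

\appendix

\section{Preliminary Results}\label{app:prelim}

Let $I\subseteq\{1,\dots,m\}$. We say that $\varphi:(\R^k)^m\to\R^k$ \emph{tolerates $b$ faults in $I$} if $\varphi(p)\in\conv\{p_j:j\notin F\}$ for every profile $p$ and every $F\subseteq I$ with $|F|\leq b$. Our first lemma is a standard indistinguishability argument.

\begin{lemma}\label{lem:safe}
If an iterative algorithm satisfies validity, then each $T_i$ tolerates $f$ faults in $N_i$. That is,
\[
T_i(x,y)\in\conv\big(\{x\}\cup\{y_j:j\in N_i\setminus F\}\big)
\]
for all $x$, $y$ and $F\subseteq N_i$ with $|F|\leq f$.
\end{lemma}

\begin{proof}
Let the agents in $F$ be faulty, and let each $j\in F$ send $y_j$ to $i$. Give each $j\in N_i\setminus F$ the input $y_j$, and give every other honest agent the input $x$. Then $x_i[1]=T_i(x,y)$, and the claim is validity for this state.
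\end{proof}

In the next lemma we identify $\R^{k-1}$ with the hyperplane of $\R^k$ on which the last coordinate is zero.

\begin{lemma}[Doubling]\label{lem:double}
Let $k\geq1$, and let $\varphi:(\R^k)^m\to\R^k$ be continuous and tolerate $b$ faults in $I$. Then $\varphi$ maps $(\R^{k-1})^m$ into $\R^{k-1}$, and this restriction tolerates $2b$ faults in $I$.
\end{lemma}

\begin{proof}
The first claim follows by taking $F=\varnothing$. Now fix $p\in(\R^{k-1})^m$ and $F\subseteq I$ with $|F|\leq2b$. Split $F$ into disjoint sets $F_+$ and $F_-$, each of size at most $b$. For $\varepsilon>0$, define
\[
p^\varepsilon_j=
\begin{cases}
p_j+\varepsilon e_k & \text{if } j\in F_+,\\
p_j-\varepsilon e_k & \text{if } j\in F_-,\\
p_j & \text{if } j\notin F.
\end{cases}
\]
Since $\varphi(p^\varepsilon)\in\conv\{p_j^\varepsilon:j\notin F_-\}$, its last coordinate is nonnegative. We can also write $\varphi(p^\varepsilon)=\sum_{j\notin F_+}\lambda_jp_j^\varepsilon$ with convex weights $\lambda_j$. The last coordinate of this sum is $-\varepsilon\sum_{j\in F_-}\lambda_j$, so $\lambda_j=0$ for every $j\in F_-$. Hence
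\[
\varphi(p^\varepsilon)\in\conv\{p_j:j\notin F\}.
\]
The set on the right is closed and does not depend on $\varepsilon$. Letting $\varepsilon\to0$ shows that it contains $\varphi(p)$.
\end{proof}

We use the following case of Theorem 1.2 of \citet{fs}. A pseudometric is allowed to vanish on pairs of distinct points.

\begin{theorem}[Fefferman and Shvartsman]\label{thm:fs}
For each $k\geq1$ there is a constant $\gamma_k$ with the following property. Let $(\mathcal M,\delta)$ be a pseudometric space, and let $K(a)\subseteq\R^k$ be nonempty, compact and convex for each $a\in\mathcal M$. Suppose that on every subset of $\mathcal M$ with at most $2^k$ points, $K$ has a $1$-Lipschitz selection. Then $K$ has a $\gamma_k$-Lipschitz selection on $\mathcal M$.
\end{theorem}

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:agg}}

\begin{proof}
Clearly (2) implies (1). Suppose that (1) holds. Apply Lemma \ref{lem:double} $k$ times with $I=\{1,\dots,m\}$. The result is a map on $(\R^0)^m$ that tolerates $2^kf$ faults in $I$. If $m\leq2^kf$, we may take $F=I$, and the value of this map lies in the empty set. Thus (3) holds.

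Suppose that (3) holds. The case $k=0$ is trivial, with $\gamma_0=0$, so let $k\geq1$. Let $\mathcal M$ be the set of pairs $(p,F)$ with $p\in(\R^k)^m$, $F\subseteq\{1,\dots,m\}$ and $|F|\leq f$. Define
\[
\delta\big((p,F),(p',F')\big)=\max_j|p_j-p_j'|,\qquad K(p,F)=\conv\{p_j:j\notin F\}.
\]
Take at most $2^k$ elements of $\mathcal M$. Their sets $F$ together contain at most $2^kf<m$ indices, so some index $j$ lies in none of them. On these elements, $(p,F)\mapsto p_j$ is a $1$-Lipschitz selection of $K$.

By Theorem \ref{thm:fs}, $K$ has a $\gamma_k$-Lipschitz selection $\sigma$ on $\mathcal M$. Since $\delta((p,F),(p,F'))=0$, the point $\sigma(p,F)$ does not depend on $F$. So $p\mapsto\sigma(p,\varnothing)$ is a $\gamma_k$-Lipschitz safe aggregator. The set $\bigcap_{|F|\leq f}K(p,F)$ is convex and is unchanged by permuting the points. Averaging the aggregator over all permutations therefore makes it symmetric while preserving safety and the Lipschitz bound.
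\end{proof}

\subsection{Proof of Corollary \ref{cor:depth}}

\begin{proof}
Depth one is guaranteed by the mean. For $f\geq1$, Theorem \ref{thm:agg} says that depth $f+1$ can be guaranteed continuously if and only if $f<m/2^d$. This is equivalent to $f+1\leq\lceil m/2^d\rceil$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Throughout, $g=2^{d-1}f$. It is clear that (2) implies (1).

\begin{proof}[Proof that (1) implies (3)]
By Lemma \ref{lem:safe}, each $T_i$ tolerates $f$ faults in $N_i$. Apply Lemma \ref{lem:double} $d-1$ times. We find that, when all of its arguments lie on the line $\R e_1$, the rule $T_i$ takes its value on that line and tolerates $g$ faults in $N_i$.

Suppose that the partition $F,L,C,R$ violates $\SC(g)$. Let the agents in $F$ be faulty. Give the agents in $L$ the input $0$, those in $R$ the input $e_1$, and those in $C$ the input $e_1/2$. In every period, each faulty agent sends each honest out-neighbor that neighbor's own current state.

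We show by induction that all honest states stay on the line, that the agents in $L$ stay at $0$, and that the agents in $R$ stay at $e_1$. If this holds at time $t$, then all arguments of every honest agent's rule lie on the line, and so do the states at time $t+1$. Let $i\in L$. Her own state and all her reports from $L\cup F$ equal $0$. She has at most $g$ other in-neighbors. As $T_i$ tolerates $g$ faults on the line, $x_i[t+1]\in\conv\{0\}$. The argument for $R$ is the same. Since $L$ and $R$ are nonempty, agreement fails.
\end{proof}

\begin{proof}[Proof that (3) implies (2)]
Apply $\SC(g)$ with $F=C=\varnothing$, $L=\{i\}$ and $R=V\setminus\{i\}$. An agent in $R$ has at most one in-neighbor in $L$, and $g\geq1$, so $|N_i|\geq g+1$. Hence $M_i>0$ and the rule \eqref{eq:rule} is well defined. It is anonymous because $\varphi$ is symmetric and the sum runs over all sets $S$.

\medskip
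\noindent\emph{Step 1: the rule is Lipschitz.}
Fix $u$, $S$ and $j\in S$. Regard $q_j$ as a function of the profile $w=(w_l)_{l\in S}$, and write $a=u\cdot w_j$. The functions $s$, $\rho$, $a$ and $w_j$ are $1$-Lipschitz in $w$. On the open convex set $\{s>0\}$ we have
\[
q_j=\frac{s^2}{\rho a}\,w_j,\qquad 0<s\leq a\leq|w_j|\leq\rho .
\]
Along a segment in this set, traversed at unit speed, $q_j$ is locally Lipschitz. Its derivative has norm at most
\[
\frac{2s|w_j|}{\rho a}+\frac{s^2|w_j|}{\rho^2a}+\frac{s^2|w_j|}{\rho a^2}+\frac{s^2}{\rho a}\leq5
\]
almost everywhere. Moreover, $|q_j|\leq s$ on this set and $q_j=0$ off it. So $q_j$ is $5$-Lipschitz everywhere. Its two orthogonal components, $hu$ and $q_j-hu$, are then $5$-Lipschitz as well. By \eqref{eq:z}, $z_{u,S}$ is $5(1+\gamma_{d-1})$-Lipschitz in $w$. As $w$ is $2$-Lipschitz in $(x,y)$, the rule $T_i$ has Lipschitz constant at most $6+5\gamma_{d-1}$.

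\medskip
\noindent\emph{Step 2: validity.}
Fix an execution. Let $B$ be the set of faulty agents and $H=V\setminus B$. Let $P[t]$ be the convex hull of the honest states at time $t$. Consider $i\in H$ at time $t$, with $x=x_i[t]$, and fix $u$ and $S$.

Since $\varphi$ is safe and all the $q_j$ have the same component $hu$, the vector $z_{u,S}$ lies in $\conv\{q_j:j\in S\setminus B\}$. By \eqref{eq:q}, each $q_j$ is $w_j$ multiplied by a number in $[0,1]$. For $j\in S\setminus B$, the point $x+q_j$ therefore lies on the segment from $x$ to $x_j[t]$. It follows that $x+z_{u,S}\in P[t]$. We can rewrite \eqref{eq:rule} as
\begin{equation}\label{eq:avg}
x_i[t+1]=\frac12\,x+\frac1{2M_i}\sum_{u,S}(x+z_{u,S}),
\end{equation}
where the sum has $M_i$ terms. Hence $P[t+1]\subseteq P[t]$, and validity holds.

\medskip
\noindent\emph{Step 3: progress in one coordinate.}
Let $D_l[t]$ be the length of the projection of $P[t]$ on the $l$th coordinate axis. Each $D_l[t]$ is non-increasing in $t$. Fix $t$, choose $l$ so that $D=D_l[t]$ is largest, and suppose that $D>0$. Let $[\alpha,\alpha+D]$ be the projection, and put $u=e_l$. From time $t$ on, any two honest states are at distance at most $\sqrt d\,D$.

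Let $M=\max_iM_i$, and define
\[
\delta_0=\frac D2,\qquad \delta_{r+1}=\frac{\delta_r^2}{8M\sqrt d\,D}.
\]
Then $\delta_{r+1}\leq\delta_r/4$. Also $\delta_n=\eta D$ for a number $\eta\in(0,1)$ that depends only on $n$, $M$ and $d$. Put
\[
L_r=\{i\in H:u\cdot x_i[t+r]<\alpha+\delta_r\},\qquad
R_r=\{i\in H:u\cdot x_i[t+r]>\alpha+D-\delta_r\}.
\]
These two sets are disjoint. We make two claims.

First, if $i\in H$ and $u\cdot x_i[t+r]\geq\alpha+\delta_r/2$, then $i\notin L_{r+1}$. Indeed, each term $x+z_{u',S}$ in \eqref{eq:avg} lies in $P[t]$, so its $l$th coordinate is at least $\alpha$. Thus
\[
u\cdot x_i[t+r+1]\geq\alpha+\delta_r/4\geq\alpha+\delta_{r+1}.
\]
In particular, $L_{r+1}\subseteq L_r$.

Second, if $i\in L_r$ has at least $g+1$ in-neighbors in $H\setminus L_r$, then $i\notin L_{r+1}$. By the first claim we may assume that $u\cdot x_i[t+r]<\alpha+\delta_r/2$. Let $S$ consist of $g+1$ of these in-neighbors. For the pair $(u,S)$ at time $t+r$ we have $s\geq\delta_r/2$ and $\rho\leq\sqrt d\,D$. Therefore
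\[
u\cdot z_{u,S}=h\geq\frac{\delta_r^2}{4\sqrt d\,D}.
\]
In \eqref{eq:avg}, the term for $(u,S)$ has $l$th coordinate at least $\alpha+h$, and $x$ and every other term have $l$th coordinate at least $\alpha$. So
\[
u\cdot x_i[t+r+1]\geq\alpha+\frac h{2M}\geq\alpha+\delta_{r+1}.
\]

The same two claims hold for $R_r$, with $-u$ in place of $u$.

\medskip
\noindent\emph{Step 4: agreement.}
If $L_r$ and $R_r$ are both nonempty, apply $\SC(g)$ to the partition with $F=B$, $L=L_r$, $R=R_r$ and $C=H\setminus(L_r\cup R_r)$. By Step 3,
\[
|L_{r+1}|+|R_{r+1}|<|L_r|+|R_r|.
\]
Both sequences of sets are decreasing and $|L_0|+|R_0|\leq n$, so $L_n$ or $R_n$ is empty. In either case $D_l[t+n]\leq(1-\eta)D$.

Let $\Phi[t]=\sum_{l'}D_{l'}[t]$. Since $D\geq\Phi[t]/d$ and no $D_{l'}$ increases,
\[
\Phi[t+n]\leq\Big(1-\frac\eta d\Big)\Phi[t].
\]
This inequality is trivially true when $D=0$. The diameter of $P[t]$ lies between $\Phi[t]/d$ and $\Phi[t]$. We obtain the bound in (2) with $\lambda=(1-\eta/d)^{1/n}$ and $K=d/(1-\eta/d)$.
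\end{proof}

\subsection{Proof of Corollary \ref{cor:complete}}

\begin{proof}
For $g\geq1$, we show that the complete network satisfies $\SC(g)$ if and only if $n\geq f+2g+1$. A partition violates $\SC(g)$ exactly when $|C\cup R|\leq g$ and $|C\cup L|\leq g$. These inequalities force $n\leq f+2g$. Conversely, if $2\leq n\leq f+2g$, there is a partition with $C=\varnothing$, $|F|\leq f$ and $1\leq|L|,|R|\leq g$. Now take $g=2^{d-1}f$ in Theorem \ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}}

\begin{proof}
The agents are divided into $2d$ clusters $Q_1,\dots,Q_{2d}$. Within a cluster, every agent hears every other agent. Each cluster $Q_c$ contains a set $Y_c$ of $2f$ \emph{speakers}. A \emph{type} for $Q_c$ consists of a set $A$ of $d$ other clusters and, for each $a\in A$, a set of $f$ speakers from $Y_a$. For each type, $Q_c$ contains $(d+1)f+1$ \emph{listeners}, whose in-neighbors outside $Q_c$ are exactly the $df$ speakers named by the type. All remaining agents, including the speakers, have no in-neighbors outside their own cluster. We add such agents until each cluster has at least $(2d+1)f$ members.

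\medskip
\noindent\emph{No algorithm solves consensus.}
Let $b_c=(c,c^2,\dots,c^d)$. Any $d+1$ of these points are affinely independent. Suppose that nobody is faulty and that every agent in $Q_c$ has input $b_c$. By Lemma \ref{lem:safe}, an agent who hears only her own cluster stays at $b_c$. A listener whose type uses the set $A$ may suspect the $f$ speakers of any one cluster in $A$. Her next state therefore lies in
\[
\bigcap_{a\in A}\conv\big(\{b_c\}\cup\{b_{a'}:a'\in A\setminus\{a\}\}\big).
\]
This is the intersection of the $d$ facets of a simplex that contain the vertex $b_c$, so it equals $\{b_c\}$. Hence no state ever changes.

\medskip
\noindent\emph{The network satisfies $\SC(df-1)$.}
Suppose that the partition $F,L,C,R$ violates this condition. A cluster that meets $L$ has at most $df-1$ agents outside $L\cup F$, and likewise for $R$. A cluster that meets both would have at most $f+2(df-1)$ members, which is impossible. So one of $L$ and $R$, say $L$, meets at most $d$ clusters.

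Let $Q_c$ meet $L$, and let $A$ be a set of $d$ clusters that do not. From each cluster in $A$, choose $f$ speakers outside $F$. Among the $(d+1)f+1$ listeners of this type in $Q_c$, at most $f$ lie in $F$ and at most $df-1$ lie outside $L\cup F$. So one of them lies in $L$. She has $df$ in-neighbors in $C\cup R$, a contradiction.

\medskip
\noindent\emph{The network satisfies $\mathrm{NC}$.}
Suppose that the partition $V_0,\dots,V_p,C,F$ violates $\mathrm{NC}$. A cluster that meets $V_j$ has at most $f$ agents in $V_i\cup C$ for each $i\neq j$. It therefore has at most $df$ agents outside $V_j\cup F$. If it also met some $V_i$ with $i\neq j$, it would have at most $f$ agents in $V_j$, and so at most $(d+2)f<(2d+1)f$ members. Thus each cluster meets at most one of $V_0,\dots,V_p$.

Since $2d>d+1\geq p+1$, either two clusters meet the same $V_i$, or some cluster meets none of $V_0,\dots,V_p$. In both cases there are an index $i$ and two clusters contained in $V_i\cup C\cup F$. Choose $j\neq i$ and a cluster $Q_c$ that meets $V_j$. As $d\geq2$, there is a type for $Q_c$ whose set $A$ contains these two clusters and whose speakers all lie outside $F$. Among the $(d+1)f+1$ listeners of this type, at most $f$ lie in $F$ and at most $df$ lie outside $V_j\cup F$. So one of them lies in $V_j$. She has at least $2f\geq f+1$ in-neighbors in $V_i\cup C$, a contradiction.
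\end{proof}

\subsection{Proof of Corollary \ref{cor:threshold}}

\begin{proof}
Condition $\SC(g)$ becomes stronger as $g$ increases. It is sufficient for $g\geq df$ by \citet{vaidya}, and it is not sufficient for $g<df$ by Theorem \ref{thm:disc}.

\citet{vg} give an iterative algorithm for the complete network with $n=(d+2)f+1$ agents. For $d\geq2$ we have $n\leq f+2df$, so by the proof of Corollary \ref{cor:complete} this network violates $\SC(df)$. Hence $\SC(g)$ is not necessary for any $g\geq df$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}}

\begin{proof}
Suppose that a continuous protocol solves exact consensus. Let $\psi(p)$ be the common decision when the inputs are $p$ and nobody is faulty. As a composition of continuous maps, $\psi$ is continuous. For $|F|\leq f$, the same run is also an execution in which the agents in $F$ are faulty but happen to follow the protocol. Some agent lies outside $F$, and she decides on $\psi(p)$, so $\psi(p)\in\conv\{p_j:j\notin F\}$. Thus $\psi$ is a continuous safe aggregator, and $n\geq2^df+1$ by Theorem \ref{thm:agg}.

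Conversely, let $n\geq2^df+1$, so that $n>3f$. We use the oral messages algorithm of \citet{lamport}. When $n>3f$, it lets any agent broadcast a value so that all honest agents obtain the same value, which is the sender's own value if the sender is honest. The algorithm only relays values and combines them with a majority function. Its correctness requires only that this function return $v$ whenever more than half of its arguments equal $v$. The coordinatewise median has this property and is continuous.

Let every agent broadcast her input in this way. All honest agents then hold the same profile $p$, whose honest entries are the true inputs. They decide on $\varphi(p)$, where $\varphi$ is a continuous safe aggregator from Theorem \ref{thm:agg}.
\end{proof}

\section{A Direct Construction of a Continuous Aggregator}\label{app:direct}

Here we prove that (3) implies (1) in Theorem \ref{thm:agg} without using Theorem \ref{thm:fs}. The resulting aggregator is symmetric. Using it in \eqref{eq:z} gives a continuous rule to which Steps 2--4 of the proof of Theorem \ref{thm:main} apply unchanged. So the equivalence of (1) and (3) in Theorem \ref{thm:main} is also independent of Theorem \ref{thm:fs}. Convergence of sets is in the Hausdorff metric.

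\begin{lemma}\label{lem:slice}
Let $K_\nu\to K$ be nonempty compact convex subsets of $\R^k$, and let $\theta_\nu\to\theta$. Suppose that the slices $S_\nu=\{x\in K_\nu:u\cdot x=\theta_\nu\}$ are nonempty, and that $x\mapsto u\cdot x$ has a unique minimizer and a unique maximizer on $K$. Then $S_\nu\to S=\{x\in K:u\cdot x=\theta\}$.
\end{lemma}

\begin{proof}
The sets $S_\nu$ are uniformly bounded, and every limit of points taken from them along a subsequence lies in $S$. If $\theta$ is the minimum or the maximum of $u\cdot x$ on $K$, then $S$ is a single point and we are done.

Otherwise there are $c>0$ and points $a_\nu,b_\nu\in K_\nu$ such that $u\cdot a_\nu\leq\theta_\nu-c$ and $u\cdot b_\nu\geq\theta_\nu+c$ for all large $\nu$. Given $x\in S$, choose $x_\nu\in K_\nu$ with $x_\nu\to x$. Moving $x_\nu$ toward $a_\nu$ or $b_\nu$ by a fraction at most $|u\cdot x_\nu-\theta_\nu|/c$ of the way gives a point of $S_\nu$. These points converge to $x$.
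\end{proof}

\begin{proposition}
If $k\geq1$ and $m\geq2^kf+1$, there is a symmetric continuous safe aggregator $(\R^k)^m\to\R^k$.
\end{proposition}

\begin{proof}
Fix linearly independent unit vectors $u_1,\dots,u_k$. For $|F|\leq2^kf$, let $K^0_F(p)=\conv\{p_j:j\notin F\}$. For $r=1,\dots,k$, define
\[
\theta_r(p)=\max_{|F|\leq2^{k-r}f}\ \min_{x\in K_F^{r-1}(p)}u_r\cdot x,
\]
and, for $|F|\leq2^{k-r}f$,
\[
K_F^r(p)=\{x\in K_F^{r-1}(p):u_r\cdot x=\theta_r(p)\}.
\]

At each stage these sets are polytopes that shrink as $F$ grows. We check by induction that they are nonempty. This is true for $r=0$ because $m>2^kf$. If $|F|,|F'|\leq2^{k-r}f$, then $K^{r-1}_F$ and $K^{r-1}_{F'}$ both contain the nonempty set $K^{r-1}_{F\cup F'}$. So the intervals $u_r\cdot K_F^{r-1}$ with $|F|\leq2^{k-r}f$ intersect pairwise. Their largest left endpoint, which is $\theta_r$, therefore lies in all of them.

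The equations $u_r\cdot x=\theta_r(p)$, for $r=1,\dots,k$, have a unique solution $\zeta(p,u)$. It belongs to $K_F^k(p)\subseteq K_F^0(p)$ for every $|F|\leq f$. Now draw $u_1,\dots,u_k$ independently and uniformly from the unit sphere, and put
\[
\varphi(p)=\mathbb E\,\zeta(p,u).
\]
The integrand is defined almost surely, is bounded, and is measurable because it is semialgebraic in $u$. Since each $K_F^0(p)$ is closed and convex, $\varphi$ is safe. It is symmetric by construction.

It remains to prove continuity. Fix $p$. Given $u_1,\dots,u_{r-1}$, almost every $u_r$ takes distinct values at distinct vertices of each of the finitely many polytopes $K_F^{r-1}(p)$. So almost every $u$ has this property for all $r$. Fix such a $u$, and let $p^\nu\to p$. We have $K^0_F(p^\nu)\to K^0_F(p)$. If $K_F^{r-1}(p^\nu)\to K_F^{r-1}(p)$ for all $F$, then $\theta_r(p^\nu)\to\theta_r(p)$, and Lemma \ref{lem:slice} gives $K_F^r(p^\nu)\to K_F^r(p)$. By induction, $\zeta(p^\nu,u)\to\zeta(p,u)$. These points are uniformly bounded, so dominated convergence gives $\varphi(p^\nu)\to\varphi(p)$.
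\end{proof}

\end{document}
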